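\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ST}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\fr}{\mathrm{f}}

\begin{document}

\begin{center}
{\Large\bf On the Absence of Anomalies in\\[1mm]
Softly Broken Supersymmetric Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Chiral and unconstrained spurion superfields of any mass dimension are shown to introduce no anomaly into an $N=1$ gauge theory in the Wess-Zumino gauge, for any compact gauge group. Masses, soft supersymmetry breaking and higher-dimensional operators are therefore compatible with the Slavnov-Taylor identity to all orders whenever the massless theory is. The spurion cohomology is nevertheless not that of BRS doublets: the gaugino mass of the MSSM is a nontrivial class. The general symmetric counterterm of the spurion sector is also determined.

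\section*{Introduction}

Precision predictions in the Minimal Supersymmetric Standard Model (MSSM) rest on Green functions that obey the Slavnov-Taylor (ST) identity of gauge invariance and softly broken supersymmetry. A regularization in general violates this identity. At the lowest order where this happens, the quantum action principle \cite{PiSo} gives
\begin{equation}\label{breaking}
\ST(\Gamma)=\Delta,\qquad b\Delta=0,
\end{equation}
where $\Delta$ is local and $b$ is the ST operator linearized at the classical action. The identity can be repaired if and only if
\begin{equation}\label{trivial}
\Delta=b\hat\Delta
\end{equation}
for a local functional $\hat\Delta$ that is polynomial in the supersymmetry ghosts $\epsilon,\bar\epsilon$.

If all couplings are dimensionless, the only obstruction is the supersymmetric extension of the chiral anomaly \cite{MPW}. Brandt has classified the candidate anomalies of dynamical multiplets without using power counting \cite{Brandt}. Abelian factors of the gauge group lead to additional candidates, whose coefficients a classification leaves open. Golterman and Shamir showed that a candidate of the form $m^3\epsilon\lambda'$, with $\lambda'$ an abelian gaugino, has vanishing coefficient \cite{GS}. They turned the masses into dynamical chiral multiplets, so that the theorem of Ref.~\cite{MPW} applies. Their result concerns renormalizable theories with exact supersymmetry.

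Soft breaking has been treated in two ways. If it is introduced by a BRS doublet \cite{MPWsoft}, the cohomology is unchanged, but the ST identity does not single out the soft terms of Girardello and Grisaru \cite{GG}. A chiral spurion superfield does single them out. Since it is dimensionless, however, Ref.~\cite{MPW} does not apply, and the absence of anomalies was assumed in Ref.~\cite{HKS}. Building on the analysis of the MSSM in Ref.~\cite{MSSM}, Kraus, Roth and St\"ockinger \cite{KRS} argued that the spurion reduces to two doublets, so that its cohomology is trivial.

We show that this reduction fails for local functionals of the spurion, and we prove the absence of spurion anomalies by a different argument. The result covers the MSSM and extends the theorem of Ref.~\cite{GS} to standard and non-standard soft terms, to space-time dependent superfield couplings and to operators of any dimension. At the end we comment on the symmetric counterterms and on non-renormalization theorems.

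\section*{Soft supersymmetry breaking}

Let the gauge group be compact, with Lie algebra $\mathfrak g_s\oplus\mathfrak u(1)^r$ and $\mathfrak g_s$ semisimple. A prime marks the fields of an abelian factor. By the \emph{base theory} we mean the massless theory of vector multiplets $(V_\mu,\lambda,D)$ and chiral multiplets $(\phi,\psi,F)$ in an arbitrary representation, with a cubic superpotential that may vanish. The corresponding superfields are $W_\alpha$ and $\Phi$.

The BRS operator $\s$ contains the gauge ghosts $c$, the constant commuting ghosts $\epsilon,\bar\epsilon$ and the translation ghost $\xi$. We keep the auxiliary fields and introduce a source $Y$ for the variation of each component field and of $c$. The classical action $\Gamma^0_\cl$ is then linear in the sources. The gauge-fixing function is $\partial^\mu V_\mu$.

A \emph{spurion} is an external, gauge-singlet, scalar superfield $\hat u$ that is chiral, antichiral or unconstrained. We allow any finite number of them, with arbitrary mass dimensions. The classical action is
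\begin{equation}\label{action}
\Gamma_\cl=\Gamma^0_\cl+\int\rd^4x\left(\int\rd^4\theta\,K+\int\rd^2\theta\,P+\int\rd^2\bar\theta\,\bar P\right).
\end{equation}
Here $K$ is a gauge-invariant local function of all superfields and their covariant derivatives. $P$ is a gauge-invariant function of $\Phi$, $W_\alpha$ and the chiral spurions without derivatives, and $\bar P$ is its antichiral counterpart. All three are formal power series in the spurions and vanish with them. The ST operator is that of the base theory plus the linear transformations of the spurion components.

The spurion $\hat A=(A,a_\alpha,F_A)$ of the MSSM is chiral and dimensionless. Up to translations it transforms as
\begin{equation}\label{chiral}
\s A=\sqrt2\,\epsilon a,\qquad
\s a_\alpha=\sqrt2\,\epsilon_\alpha F_A+\ri\sqrt2\,(\sigma^\mu\bar\epsilon)_\alpha\partial_\mu A,\qquad
\s F_A=\ri\sqrt2\,\partial_\mu a\,\sigma^\mu\bar\epsilon .
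\end{equation}
The soft terms arise from the shift $F_A\to F_A+v_A$, which we perform at the end.

As usual \cite{PiSo,MPW}, the linear identities are imposed first. These are the gauge condition, the antighost and translation ghost equations, Lorentz and rigid gauge invariance, and the abelian ghost equation \cite{Grassi}
\begin{equation}\label{ghost}
\int\rd^4x\,\frac{\delta}{\delta c'}\,(\Gamma-\Gamma_\cl)=0 .
\end{equation}
The spurions do not affect (\ref{ghost}). The only vertices with an undifferentiated $c'$ have the form $c'Y\varphi$, with a single further propagating field $\varphi$. They cannot carry an external $c'$ leg of a one-particle irreducible loop graph.

Breakings and counterterms are therefore Lorentz invariant and rigidly gauge invariant. They are independent of $\xi$ and of the Lagrange multiplier fields, contain the antighost only through a shift of $Y_V$, and contain $c'$ only with derivatives. Let $\F$ be the space of integrated local functionals of dimension four that have these properties and \emph{vanish with the spurions}. They are polynomial in $\epsilon,\bar\epsilon$ at each order in the spurions.

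We assign the dimensions $0$ to $c$ and $-\frac12$ to $\epsilon,\bar\epsilon$. The sum of dimension and ghost number is then positive for all fields, sources and supersymmetry ghosts. At fixed dimension, ghost number and spurion degree, all spaces below are thus finite-dimensional.

We shall prove the following statements.
\begin{itemize}
\item[(A)] Every $\Delta\in\F$ of ghost number one with $b\Delta=0$ has the form $b\hat\Delta$ with $\hat\Delta\in\F$.
\item[(B)] Every $\Delta\in\F$ of ghost number zero with $b\Delta=0$ is a sum of superspace integrals as in (\ref{action}) and a variation $b\hat\Delta$ with $\hat\Delta\in\F$.
\item[(C)] If a vertex functional $\Gamma^0$ of the base theory satisfies the ST identity and the linear identities to all orders, then so does a vertex functional $\Gamma$ of the theory (\ref{action}) that reduces to $\Gamma^0$ for vanishing spurions.
\end{itemize}

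\section*{Spurions and BRS doublets}

The doublets of Ref.~\cite{KRS} result from the substitution
\begin{equation}\label{subst}
a_\alpha=\sqrt2\left(\ri(\sigma^\mu\bar\epsilon)_\alpha\partial_\mu a_1+\epsilon_\alpha a_2\right).
\end{equation}
It maps the functionals of the spurion into a space in which every cocycle is trivial. To invert it, one has to solve $\epsilon a=\ri\sqrt2\,\epsilon\sigma^\mu\bar\epsilon\,\partial_\mu a_1$ for $a_1$, which is neither local nor polynomial in the ghosts. A counterterm found in terms of $a_1,a_2$ therefore need not belong to $\F$. We now derive a criterion that holds within $\F$.

Expand $b=b_0+b_1+\dots$, where $b_n$ raises the spurion degree by $n$. The operator $b_0$ consists of the linearized ST operator of the base theory and the spurion transformations. It preserves the degree in each spurion separately, conjugate spurions being counted as distinct. On expressions without sources, both $b$ and $b_0$ act as $\s$. We omit the terms with $\xi$, which vanish on $\F$. On unintegrated operators $b_0^2$ is then proportional to $\epsilon\sigma^\mu\bar\epsilon\,\partial_\mu$.

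Fix one spurion $\hat u$. Let $\eta^1,\dots,\eta^k$ denote the components of $\epsilon$ if $\hat u$ is chiral ($k=2$), and those of $\epsilon$ and $\bar\epsilon$ if it is unconstrained ($k=4$). The antichiral case follows by conjugation throughout. The components $u_I$ are labelled by the subsets $I\subset\{1,\dots,k\}$, and we call $|I|$ their level. With a suitable normalization,
\begin{equation}\label{levels}
\s u_I=\sum_{i\notin I}\pm\,\eta^i\,u_{I\cup\{i\}}+\mbox{derivatives of components of level }|I|-1,
\end{equation}
where the first term is the action of $\eta^i\partial/\partial\theta^i$. With $u_\tp$ the highest component, define
\begin{equation}
E_u\Delta=\left.\frac{\delta\Delta}{\delta u_\tp}\right|_{\eta=0},\qquad b_u=b_0|_{\eta=0}.
\end{equation}
The operator $b_u$ is nilpotent on unintegrated operators. Since $u_\tp$ enters the transformations (\ref{levels}) only together with $\eta$,
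\begin{equation}\label{chain}
E_u\,b_0=b_u\,E_u .
\end{equation}

Let $\Delta\in\F$ have degree $n\ge1$ in $\hat u$, and let $b_0\Delta=0$. Let $X$ be a gauge-invariant scalar operator without ghosts and sources, which is chiral if $\hat u$ is, and let $\hat X$ be the superfield with lowest component $X$. We claim that
\begin{equation}\label{criterion}
E_u\Delta=X+b_uZ\quad\Longrightarrow\quad
\Delta=\frac1n\int\rd^4x\,\rd^k\theta\;\hat u\hat X+b_0\hat\Delta,\qquad\hat\Delta\in\F .
\end{equation}
Here $Z$ is a local scalar operator subject to the same linear constraints as $\Delta$, and $\int\rd^k\theta\,\hat u=u_\tp$.

For the proof we introduce a second multiplet $\hat w$ that transforms like $\hat u$. The functional $\int\rd^4x\sum_Iw_I\,\delta\Delta/\delta u_I$ is $b_0$ invariant, because $\hat u$ transforms linearly and does not occur in the $b_0$ variation of any other variable. Hence
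\begin{equation}\label{R}
R=\int\rd^4x\sum_Iw_I\frac{\delta\Delta}{\delta u_I}
-\int\rd^4x\,\rd^k\theta\;\hat w\hat X-b_0\int\rd^4x\,w_\tp Z
\end{equation}
is $b_0$ invariant as well. After partial integration it has a unique form $R=\int\rd^4x\sum_Iw_IR^I$. By assumption $R^\tp$ vanishes at $\eta=0$.

Represent $w_I$ by the monomial $e_I$ in anticommuting symbols $e_1,\dots,e_k$. By (\ref{levels}), the only part of $b_0$ that raises the level of such a functional is multiplication by $\kappa=\eta^ie_i$. One has
\begin{equation}\label{koszul}
\{\kappa,\kappa^\dagger\}=N_\eta+k-|I|,\qquad
\kappa^\dagger=\frac{\partial}{\partial\eta^i}\frac{\partial}{\partial e_i},
\end{equation}
where $N_\eta$ counts the powers of $\eta$. This anticommutator vanishes only on $\eta$-independent terms of level $k$, which are absent from $R$.

Let $R_\ell$ be the part of $R$ of highest level $\ell$. From $b_0R=0$ we get $\kappa R_\ell=0$, and therefore
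\begin{equation}
R_\ell=\kappa\Theta_{\ell-1},\qquad
\Theta_{\ell-1}=\kappa^\dagger\{\kappa,\kappa^\dagger\}^{-1}R_\ell .
\end{equation}
The cocycle $R-b_0\Theta_{\ell-1}$ contains only levels below $\ell$. For $\ell=0$ the same formula gives $R_0=0$. Thus $R=b_0\Theta$ after finitely many steps. Each step is local, is polynomial in the ghosts and respects the linear constraints. Finally we set $\hat w=\hat u$. This commutes with $b_0$ and turns the first term of (\ref{R}) into $n\Delta$, which proves (\ref{criterion}).

By (\ref{chain}) and (\ref{criterion}) with $X=0$, a cocycle $\Delta$ is a $b_0$ variation if and only if $E_u\Delta$ is a $b_u$ variation. This has two consequences for the MSSM.
\begin{itemize}
\item \emph{The gaugino mass term is not the variation of any element of $\F$.} The operator $E_A$ maps $\int\rd^4x\,\rd^2\theta\,\hat AW'W'$ to a nonzero multiple of $\lambda'\lambda'$. For vanishing ghosts and sources, a variation $b_AZ$ of ghost number zero is a combination of the field equations of the base theory. A constant $\lambda'$, with all other fields zero, solves these equations and has $\lambda'\lambda'\neq0$. The term is therefore no $b_0$ variation. Being of first order in the spurions, it is no $b$ variation in $\F$ either.

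\item \emph{Statement (A) is false without the ghost equation (\ref{ghost}).} The operator $c'\lambda'\lambda'$ is $b_A$ invariant. The argument for $R$ thus applies to $b_0\int\rd^4x\,F_Ac'\lambda'\lambda'$, with $\hat A$ in the role of $\hat w$, and writes it as $b_0\Theta$, where $\Theta$ contains neither $F_A$ nor sources. Then
\begin{equation}\label{candidate}
\int\rd^4x\,F_A\,c'\lambda'\lambda'-\Theta
\end{equation}
is a $b$ cocycle of ghost number one and dimension four. If it were trivial, we would have $c'\lambda'\lambda'=b_AZ$. On neutral operators $\partial/\partial c'$ anticommutes with $b_A$, so $\lambda'\lambda'$ would be a $b_A$ variation, which has just been excluded.
\end{itemize}
The spurion is therefore not locally equivalent to BRS doublets. In particular, the absence of anomalies cannot follow from its transformation law alone.

\section*{Cohomology of local operators}

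It remains to solve the cohomology problem for unintegrated operators. All operators in this section are rigidly gauge invariant and contain $c'$ only with derivatives. They may depend on the spurions. We write
\begin{equation}
\gamma=b_0|_{\epsilon=\bar\epsilon=0},\qquad
\bar b=b_0|_{\epsilon=0}=\gamma+\bar\epsilon^{\dot\alpha}\bar Q_{\dot\alpha}.
\end{equation}
These are the operators $b_u$ for an unconstrained and for a chiral spurion. We show that Lorentz scalars $X^g$ of ghost number $g=0,1$ satisfy
\begin{align}
\gamma X^g=0\quad&\Longrightarrow\quad X^1=\gamma Z,\qquad X^0=K+\gamma Z,\label{gam}\\
\bar bX^g=0\quad&\Longrightarrow\quad X^1=\bar bZ,\qquad X^0=P+\bar Q^2K+\bar bZ .\label{bbar}
\end{align}
The operators in (\ref{gam}) contain no supersymmetry ghosts, and those in (\ref{bbar}) are polynomial in $\bar\epsilon$. $K$ and $P$ now denote the lowest components of functions of the type in (\ref{action}).

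Equation (\ref{gam}) is the standard result for gauge theories \cite{BBH}, restricted by (\ref{ghost}). Equation (\ref{bbar}) is a counterpart, including external multiplets, of Brandt's results on the cohomology of the supersymmetry algebra \cite{Brandt}; see also Ref.~\cite{Dixon}. We derive it from the cohomology of a single supercharge, which for the dynamical fields is familiar from the holomorphic twist \cite{twist}.

\paragraph{Reduction to free fields.}
Count the degree in all variables except $\bar\epsilon$ and the undifferentiated ghosts $c$. The operator $\bar b$ does not lower this degree. Let $\bar b_\fr=\gamma_\fr+\bar\epsilon\bar Q_\fr$ be the part that preserves it. It consists of the linearized transformations and the rigid gauge transformation with parameter $c$, including the term quadratic in $c$ in $\s c$.

It suffices to prove (\ref{gam}) and (\ref{bbar}) for $\gamma_\fr$ and $\bar b_\fr$. Indeed, the lowest part of a cocycle is a free cocycle. Each term on the right-hand sides extends to a cocycle of the same form in the interacting theory, by use of covariant derivatives and the full operators. Subtracting this extension raises the degree, which is bounded.

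The linear part of $\gamma_\fr$ arranges most variables in BRS doublets \cite{BBH,Brandt}. The symmetrized derivatives of $V_\mu$ are paired with the derivatives of $c$. The derivatives of $Y_c$ are paired with those of $\partial_\mu Y_V^\mu$, and the remaining sources with the linearized field equations. The doublets form multiplets of the rigid gauge group, so their contracting homotopy anticommutes with the rest of $\gamma_\fr$, and they drop out.

What remains are the undifferentiated ghosts of $\mathfrak g_s$, the spurion components with their derivatives, and the spinors
\begin{equation}\label{letters}
\partial^m\phi,\quad\partial^m\psi,\quad\partial^m\lambda,\quad\partial^mf\qquad(m\ge0)
\end{equation}
with their conjugates. Here $f_{\alpha\beta}$ is the self-dual field strength, and each spinor is totally symmetric in its dotted and in its undotted indices. Let $\Op$ be the algebra of gauge-invariant polynomials in these variables, the ghosts excepted. Then
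\begin{equation}\label{Hgamma}
H(\gamma_\fr)=H(\mathfrak g_s)\otimes\Op .
\end{equation}
The Lie algebra cohomology $H^1(\mathfrak g_s)$ vanishes. Hence (\ref{Hgamma}) is zero at ghost number one and at negative ghost number, and equals $\Op$ at ghost number zero. This proves (\ref{gam}).

Next, expand a $\bar b_\fr$ cocycle of ghost number $g\in\{0,1\}$ in powers of $\bar\epsilon$. The coefficients of order $j$ have ghost number $g-j$. Those of lowest order are $\gamma_\fr$ closed, and by (\ref{Hgamma}) they can be removed by a $\bar b_\fr$ variation unless $j=g$. Lorentz invariance can be kept in each step by complete reducibility. Up to a variation, the cocycle is thus fixed by the class in $\Op$ of its term of order $g$. The cocycle condition at order $g+1$ says that $\bar\epsilon\bar Q_\fr$ annihilates this class.

Dropping the index f, we are left to show, for scalars $O$ and dotted spinors $O_{\dot\alpha}$ in $\Op$, that
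\begin{align}
\bar Q_{(\dot\alpha}O_{\dot\beta)}=0\quad&\Longrightarrow\quad O_{\dot\alpha}=\bar Q_{\dot\alpha}K,\label{one}\\
\bar Q_{\dot\alpha}O=0\quad&\Longrightarrow\quad O=P+\bar Q^2K,\label{zero}
\end{align}
with scalars $K$ and $P$.

\paragraph{A single supercharge.}
Let $J_3,J_\pm$ generate the $\mathrm{SU}(2)$ that acts on dotted indices. We call the eigenvalue of $J_3$ the weight, and label dotted indices by $\pm$ according to their weight $\pm\frac12$. Then
\begin{equation}
\bar Q_+^2=0,\qquad[J_+,\bar Q_+]=0,\qquad[J_+,\bar Q_-]=\bar Q_+ .
\end{equation}
The derivation $\bar Q_+$ acts linearly on the variables of $\Op$, as follows.
\begin{itemize}
\item On (\ref{letters}) and the conjugate spinors it acts, up to nonzero factors, by
\[
\partial^m\psi\to\partial^{m+1}\phi,\quad
\partial^mf\to\partial^{m+1}\lambda,\quad
\partial^m\bar\phi\to\partial^m\bar\psi,\quad
\partial^m\bar\lambda\to\partial^m\bar f ,
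\]
and it annihilates all derivatives of $\phi,\lambda,\bar\psi,\bar f$. Each map appends one index $+$ and is injective. The cohomology consists of those components of $\partial^m\phi$, $\partial^m\lambda$, $\partial^m\bar\psi$ and $\partial^m\bar f$ that carry no index $+$.
\item On a chiral spurion it acts by $F_A\to\partial_{\alpha+}a^\alpha$ and $a_\alpha\to\partial_{\alpha+}A$. This is the Koszul complex of (\ref{koszul}), with the two variables $\partial_{\alpha+}$ in place of $\eta$. Its cohomology is spanned by $\partial_{\alpha_1-}\cdots\partial_{\alpha_m-}A$.
\item On an antichiral or unconstrained spurion, expanded in antichiral coordinates, it acts as $\partial/\partial\bar\theta^+$ and has no cohomology.
\end{itemize}
All these classes have weight $\le0$, and weight zero occurs only for undifferentiated $\phi$, $\lambda$ and $A$. By the K\"unneth formula they generate the cohomology on polynomials. Passing to gauge invariants and to singlets of the undotted $\mathrm{SU}(2)$ commutes with taking cohomology. In this subspace of $\Op$, \emph{a $\bar Q_+$ cocycle of positive weight is therefore exact, and one of weight zero is exact up to a term $P$.}

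To prove (\ref{one}), note that $O_+$ has weight $\frac12$ and is annihilated by $\bar Q_+$ and $J_+$. Thus $O_+=\bar Q_+y$ with $y$ of weight zero. Then $J_+y$ is a cocycle of weight one, so that $J_+y=\bar Q_+z$ with $z$ of weight $\frac12$. Every vector of positive weight lies in the image of $J_+$, hence $z=J_+t$. The operator
\begin{equation}
K=y-\bar Q_+t
\end{equation}
has weight zero and obeys $J_+K=0$, so it is a scalar. It satisfies $\bar Q_+K=O_+$, and the other component follows by applying $J_-$.

To prove (\ref{zero}), write $O=P+\bar Q_+y$ with $y$ of weight $-\frac12$. Since $O$ and $P$ are scalars, $J_+y$ is a cocycle of weight $\frac12$. Hence $J_+y=\bar Q_+z$ with $z$ of weight zero. Decompose $z=K+J_+t$ with a scalar $K$. Then $y-\bar Q_+t-\bar Q_-K$ has negative weight and is annihilated by $J_+$, so it vanishes. We obtain $O=P+\bar Q_+\bar Q_-K$. This completes the proof of (\ref{bbar}).

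\section*{Absence of anomalies}

Let $\Delta\in\F$ be a $b$ cocycle. Its part of lowest spurion degree is a sum of $b_0$ cocycles, each of which is homogeneous in every spurion and has positive degree in at least one spurion $\hat u$. By (\ref{chain}), $E_u$ maps such a term to a scalar $b_u$ cocycle.

At ghost number one this cocycle is a $b_u$ variation, by (\ref{gam}) or (\ref{bbar}). According to (\ref{criterion}), the term itself is then of the form $b_0\hat\Delta$. Subtracting $b\hat\Delta$ for all these terms leaves a $b$ cocycle of higher spurion degree. Iteration proves (A).

At ghost number zero the same equations show that each term is a $b_0$ variation plus a multiple of
\begin{equation}
\int\rd^4x\,\rd^4\theta\;\hat uK\qquad\mbox{or}\qquad
\int\rd^4x\,\rd^2\theta\;\hat u\,(P+\bar D^2K).
\end{equation}
These integrals are of the type in (\ref{action}). They are $\s$ invariant and free of sources, hence $b$ invariant. They can be subtracted together with $b\hat\Delta$, and iteration proves (B).

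For (C) we use induction in the loop order. Suppose that the identities hold below order $L$ and that $\Gamma$ reduces to $\Gamma^0$ there. At order $L$ we include the counterterms of the base theory and impose the linear identities. The spurions transform homogeneously, so $\ST(\Gamma)$ reduces to $\ST(\Gamma^0)=0$ when they vanish. The breaking (\ref{breaking}) therefore lies in $\F$, and by (A) it is removed by a counterterm $-\hat\Delta\in\F$. This counterterm changes neither $\Gamma^0$ nor the linear identities, which proves (C). It can be chosen real. Averaging it over a compact group of rigid symmetries also preserves $R$ invariance and flavour symmetries.

The hypothesis of (C) is a known result. For a theory with only dimensionless couplings, the ST identity and the ghost equation can be established to all orders if the fermion representation is free of the chiral gauge anomaly. This follows from Ref.~\cite{MPW} and the Adler-Bardeen theorem \cite{AB}; see Ref.~\cite{GS} for the statement including abelian factors. These works use the Landau gauge and eliminate the auxiliary fields. The elimination does not affect the cohomology \cite{Brandt}.

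We can now give the spurions their constant values. At each order in the components of dimension $\le0$, the counterterms are polynomials in the components of positive dimension, so the latter can be shifted. In dimensional regularization with minimal subtraction, the poles and the local breakings are polynomial in the masses. They are the same whether a mass is kept in the propagators or treated as an insertion \cite{DimReg}. The shifted counterterms thus establish the shifted ST identity. Constant values of the components of dimension $\le0$ are treated as expansion parameters.

Cancellation of the one-loop chiral anomaly is consequently sufficient for the ST identity to all orders in each of the following cases, and in any combination of them.
\begin{itemize}
\item \emph{Supersymmetric masses and linear terms.} They are constant values of chiral spurions of dimension one and two. Such values are BRS invariant, so supersymmetry remains exact. This is the theorem of Ref.~\cite{GS}.
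\item \emph{The MSSM.} One takes a chiral spurion with constant value $\mu$, together with $\hat A$. The result is the spurion ST identity of Refs.~\cite{HKS,KRS}, with counterterms that are local functionals of $A$, $a_\alpha$ and $F_A$.
\item \emph{Non-standard soft terms.} Any gauge-invariant scalar operator can be coupled to the highest component of an unconstrained spurion. Examples are the trilinear terms $\bar\phi\phi\phi$, Dirac gaugino masses $\lambda\psi$, and a Fayet-Iliopoulos term regarded as a soft term.
\item \emph{Effective theories.} Superspace integrals of the type (\ref{action}) and of any dimension are included by making their coefficients spurions of negative dimension, with supersymmetric or supersymmetry-breaking values.
\end{itemize}
These statements concern ultraviolet renormalization. Infrared finiteness and on-shell normalization conditions are separate questions, which are treated for the MSSM in Ref.~\cite{MSSM}.

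\section*{Non-renormalization theorems}

Statement (B) determines the freedom that remains in the spurion sector once the ST identity holds. Ref.~\cite{HKS} exhibited superspace integrals with arbitrary functions of the spurion as symmetric counterterms. By (B), superspace integrals exhaust these counterterms up to BRS variations, that is, up to generalized field redefinitions.

Suppose that no spurion has negative dimension. The coefficients of $\bar\Phi\Phi$ in $K$, and of $\Phi^3$ and $W^\alpha W_\alpha$ in $P$, then contain only dimensionless spurions without derivatives. The last two contain only chiral ones. Supersymmetric and soft counterterms are thus $\theta$ components of the same coefficient functions. This is the structure that underlies the superspace relations between their divergences \cite{Yamada}, and here it follows in the Wess-Zumino gauge without an invariant regularization. It does not by itself exclude superpotential counterterms or give the exact $\beta$ functions. These require further identities, such as those of Ref.~\cite{KS}.

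Statement (A) does not conflict with the supersymmetry anomaly found for a local gauge coupling $g(x)$ \cite{KS}. That breaking is the variation of a functional containing $\ln g(x)$, which is excluded there because counterterms have to be power series in $g(x)$. Around a nonzero constant coupling the logarithm is a power series in the spurion, and it is an admissible counterterm in our setting. With such counterterms the spurion transformations keep their classical form to all orders.

\end{document}
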